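\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathcal{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Primitive lattice points in convex domains]{A new error exponent for primitive lattice points in convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Riemann hypothesis, we count the primitive lattice points in the dilate $\sqrt{x}\,\Omega$ of any smooth, positively curved convex planar domain with error $O(x^{3/8-1/13000+\eps})$. The previous exponent, due to Baker, was $5/13$. The standard argument would give only $3/8$ even if the ordinary lattice point problem for $\Omega$ were completely solved. We also prove, unconditionally, that the Hlawka zeta-function of every such domain satisfies the Lindel\"of hypothesis in mean square.
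\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the lattice points of a large convex domain that are visible from the origin. By an \emph{oval} we mean a compact convex set $\Omega\subset\R^2$ that contains the origin in its interior and has $C^\infty$ boundary with everywhere positive curvature. Let $N(r)$ be the number of points of $\Z^2$ in $r\Omega$, and let $N^*(r)$ be the number of these that are \emph{primitive}, that is, have coprime coordinates. The associated error terms are
$$ P(r) := N(r)-|\Omega|r^2, \qquad P^*(r) := N^*(r)-\frac{6}{\pi^2}|\Omega|r^2. $$

The size of $P^*$ depends on the zeroes of $\zeta(s)$, and the problem is traditionally studied under the Riemann hypothesis (RH). One seeks exponents $\theta$ such that RH implies $P^*(\sqrt x)\ll x^{\theta+\eps}$ for every oval. The following table lists the successive results.

\begin{center}
\begin{tabular}{lll}
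Reference & Exponent $\theta$ & Decimal value\\
\hline
Huxley and Nowak \cite{hn} & $5/12$ & $0.4166\ldots$\\
M\"uller \cite{muller} & $9/22$ & $0.4090\ldots$\\
Zhai \cite{zhai} & $33349/84040$ & $0.3968\ldots$\\
Baker \cite{baker} & $5/13$ & $0.3846\ldots$\\
\textbf{Theorem \ref{main}} & $3/8-1/13000$ & $0.3749\ldots$\\
\hline
\end{tabular}
\end{center}

The earlier papers need only finitely many derivatives of the boundary, and we have not tried to economise in this respect. For the disc, where arithmetic structure is available, Wu \cite{wu} obtained the smaller exponent $221/608$.

The value $3/8$ is a natural barrier. Write $t=\sqrt x$. M\"obius inversion expresses $P^*(t)$ in terms of the sums $\sum_{D<d\le 2D}\mu(d)P(t/d)$. On RH, an optimal mean value theorem for the Hlawka zeta-function (defined below) bounds such a sum by $t^{1+\eps}D^{-1/2}$. The conjectured estimate $P(r)\ll r^{1/2+\eps}$ bounds it by $t^{1/2+\eps}D^{1/2}$. At $D=t^{1/2}$ both bounds are essentially $x^{3/8}$.

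\begin{remark}[The role of RH]
A proof of RH was announced by Alp\"oge in November 2026; see the account in \cite[\S 6.2]{guo}. We keep RH as an explicit hypothesis. It enters only through Proposition \ref{long}.
\end{remark}

\subsection{New results}

\begin{theorem}[Primitive lattice points]\label{main}
Assume RH. For every oval $\Omega$, every $\eps>0$ and all $x\ge1$,
$$ N^*(\sqrt x)=\frac{6}{\pi^2}|\Omega|x+O_{\Omega,\eps}\big(x^{\frac38-\frac1{13000}+\eps}\big). $$
\end{theorem}

Let $F(y):=\inf\{r>0:y\in r\Omega\}$ be the gauge of $\Omega$. The \emph{Hlawka zeta-function} is the meromorphic continuation of $Z(s):=\sum_{n\in\Z^2\setminus\{0\}}F(n)^{-2s}$. For ellipses centred at the origin it is an Epstein zeta-function, but in general it has no functional equation.

\begin{theorem}[Lindel\"of hypothesis in mean square]\label{zeta}
For every oval $\Omega$, every $\eps>0$ and all $T\ge1$, one has unconditionally
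$$ \int_T^{2T}|Z(\tfrac12+i\tau)|^2\,d\tau\ll_{\Omega,\eps}T^{1+\eps}. $$
\end{theorem}

There are two main ingredients. The first is a sharp count of pairs of lattice points with nearly equal gauge (Proposition \ref{pairs}), which we deduce from Huang's theorem on rational points near hypersurfaces \cite{huang}. It yields Theorem \ref{zeta}, and together with a theorem of Robert and Sargos \cite{rs} it yields the exponent $3/8$. The second is a power saving for certain exponential sums over annuli of width about one (Proposition \ref{annulus}). This takes us past the barrier.

\subsection{Future directions}

The expected exponent is $1/4$, and Theorem \ref{main} remains far from it. The constant $1/13000$ is not optimised. In Proposition \ref{annulus} we move only one of two lattice points, and moving both should give a larger saving.

\section{Notation}

\subsection{Asymptotic notation}

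We write $e(y):=e^{2\pi iy}$, and $d\sim D$ for $D<d\le2D$. The letter $\eps$ denotes an arbitrarily small positive constant, which may change from line to line. Implied constants may depend on $\Omega$, on $\eps$, and on fixed cutoff functions. Large parameters may be assumed sufficiently large. Throughout,
$$ \delta:=\frac1{6500},\qquad \Lambda_R:=\{k\in\Z^2:R/2\le|k|\le2R\}. $$
A \emph{weight} is a smooth function $b$ supported on $\{y\in\R^2:1/2\le|y|\le2\}$ with $|b|,|\nabla b|\ll1$.

\subsection{Ovals}

Let $H(y):=\max_{z\in\Omega}y\cdot z$ be the support function of $\Omega$. It is the gauge of the polar body, which is again an oval. Both $F$ and $H$ are convex and homogeneous of degree one. Away from the origin they are smooth and positive, and $F^2,H^2$ have positive definite Hessians. The vector $\nabla H(y)$ is the point of $\partial\Omega$ with outward normal $y$. Hence $|\nabla H|\asymp1$, and $\arg y\mapsto\arg\nabla H(y)$ is a diffeomorphism of the circle.

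\begin{lemma}[Pointwise bound]\label{pointwise}
For every oval one has $P(r)\ll r^{7/11}$ for $r\ge1$.
\end{lemma}

\begin{proof}
Huxley \cite{huxley} proves this with the smaller exponent $131/208+\eps$.
\end{proof}

Applying the lemma to $\Omega$ and to its polar body, we obtain for $f\in\{F,H\}$
\begin{equation}\label{shell}
\#\{k\in\Z^2:|k|\asymp R,\ |f(k)-y|\le V\}\ll VR\qquad(V\ge R^{-1/3},\ y\in\R).
\end{equation}

\section{Spacing estimates}

We begin by recalling two counting theorems.

\begin{lemma}[Huang's theorem]\label{huang}
Let $\mathcal S\subset\R^3$ be a compact smooth surface, possibly with boundary, whose Gaussian curvature is bounded away from zero. For $Q\ge2$ and $0<\Delta<1/2$, the number of $(p,q)\in\Z^3\times\Z$ with $1\le q\le Q$ and $\operatorname{dist}(p/q,\mathcal S)\le\Delta/q$ is $O_{\mathcal S,\eps}(\Delta Q^3+Q^{2+\eps})$.
\end{lemma}

\begin{proof}
This is the case $n=3$ of \cite[Theorem 1]{huang}. No coprimality condition is imposed there.
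\end{proof}

\begin{lemma}[Robert--Sargos theorem]\label{rs}
For $D\ge1$ and $\rho>0$, the number of integers $d_1,\dots,d_4\sim D$ with $|d_1^{-1}+d_2^{-1}-d_3^{-1}-d_4^{-1}|\le\rho/D$ is $O(D^{\eps}(D^2+\rho D^4))$.
\end{lemma}

\begin{proof}
See \cite[Theorem 2]{rs}.
\end{proof}

Huang \cite[\S2]{huang} observed that the second lemma follows from the first by dehomogenisation. We apply the same device to another cone.

\begin{proposition}[Pairs with nearly equal gauge]\label{pairs}
Let $f\in\{F,H\}$, $R\ge1$ and $\Delta>0$. The number of $k,k'\in\Z^2$ with $|k|,|k'|\asymp R$ and $|f(k)-f(k')|\le\Delta$ is $O(R^{2+\eps}+\Delta R^3)$.
\end{proposition}

\begin{proof}
By \eqref{shell} we may assume that $\Delta$ is smaller than any given constant. Put $\Gamma(y,y'):=f(y)^2-f(y')^2$. Let $q\asymp R$ be the largest modulus of a coordinate of $(k,k')$. The point $(k,k')/q$ lies in one of the eight hyperplanes $z_i=\pm1$ of $\R^4$, and in a fixed compact subset of $\{y\ne0,\ y'\ne0\}$. At this point $\Gamma\ll\Delta/q$.

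Let $z$ be a zero of $\Gamma$ in this hyperplane with $y,y'\ne0$, and let $A:=\nabla^2\Gamma(z)$. The matrix $A$ is invertible, and Euler's identity gives
$$ Az=\nabla\Gamma(z),\qquad z\cdot\nabla\Gamma(z)=0. $$
Thus $\nabla\Gamma(z)$ is non-zero and orthogonal to $z$. As $z_i\ne0$, it is not normal to the hyperplane. So the zeroes of $\Gamma$ in the hyperplane form a smooth surface. By compactness, $(k,k')/q$ is within $O(\Delta/q)$ of a fixed compact piece $\mathcal S$ of this surface.

The space $E:=\{v:v\cdot\nabla\Gamma(z)=0\}$ is the $A$-orthogonal complement of $z$, so the restriction of $A$ to $E$ has radical $\R z$. The tangent plane $E\cap\{v_i=0\}$ of $\mathcal S$ is a complement of $\R z$ in $E$. Hence $A$ is non-degenerate on this plane, which means that $\mathcal S$ has non-zero Gaussian curvature. Lemma \ref{huang} now gives the claim.
\end{proof}

\section{Mean values of the error term}

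\subsection{Fourier expansion}

The following smoothing argument is classical.

\begin{lemma}[One-sided approximations]\label{fourier}
There are a smooth function $a$ on $\R^2\setminus\{0\}$, homogeneous of degree $-3/2$, and a real Schwartz function $\widehat\phi$, such that
$$ P_h^\pm(r):=r^{1/2}\operatorname{Re}\sum_{k\ne0}a(k)\widehat\phi(hk)\,e\big((r\pm h)H(k)\big) $$
satisfies, for $r\ge2$ and $0<h\le1$,
\begin{equation}\label{sandwich}
|P(r)-P_h^+(r)|\le P_h^+(r)-P_h^-(r)+O(1+hr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be smooth and even, with integral one and support in $\Omega\cap(-\Omega)$. Put $\phi_h(y):=h^{-2}\phi(y/h)$. Convexity gives
$$ 1_{(r-h)\Omega}*\phi_h\le1_{r\Omega}\le1_{(r+h)\Omega}*\phi_h. $$
Sum over $\Z^2$, apply Poisson summation, and insert the stationary phase formula of Hlawka and Herz \cite{hlawka,herz},
$$ \int_\Omega e(\xi\cdot y)\,dy=\tfrac12a(\xi)e(H(\xi))+\tfrac12\overline{a(-\xi)}e(-H(-\xi))+O(|\xi|^{-5/2}). $$
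The zero frequency contributes $|\Omega|r^2+O(hr)$. The error terms, and the replacement of $(r\pm h)^{1/2}$ by $r^{1/2}$, cost $O(1)$. Therefore
$$ P_h^-(r)-O(1+hr)\le P(r)\le P_h^+(r)+O(1+hr), $$
which implies \eqref{sandwich}.
\end{proof}

\begin{proposition}[Variance in thin annuli]\label{variance}
For $Y\ge2$ and $0<h\le1$,
$$ \int_Y^{2Y}|P(r)|^2\,dr\ll Y^{2+\eps},\qquad \int_Y^{2Y}|P(r+h)-P(r)|^2\,dr\ll hY^{2+\eps}. $$
\end{proposition}

\begin{proof}
First suppose that $h\le1/Y$. Expanding the square and using Proposition \ref{pairs} for $F$, we find
$$ \int_Y^{2Y}(N(r+h)-N(r))^2\,dr\le h\,\#\{|n|,|n'|\asymp Y:|F(n)-F(n')|\le h\}\ll hY^{2+\eps}. $$
The area term contributes $O(h^2Y^3)=O(hY^2)$. This proves the second bound in this case.

For the remaining claims, write $\|g\|^2:=Y^{-1}\int_Y^{3Y}|g|^2$. Majorising the interval by a Fej\'er kernel and using Proposition \ref{pairs} for $H$, we obtain for any $c_k\ll1$
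\begin{equation}\label{dual}
\Big\|r^{1/2}R^{-3/2}\sum_{k\in\Lambda_R}c_ke(rH(k))\Big\|\ll Y^{1/2}R^{-1/2+\eps}+1.
\end{equation}
Let $P^\pm:=P^\pm_{1/Y}$. The coefficients of $P^+-P^-$ on $\Lambda_R$ are $O(R^{-3/2}\min(R/Y,Y/R))$. Summing \eqref{dual} over dyadic $R$ and applying \eqref{sandwich} gives $\|P-P^+\|\ll Y^\eps$.

The coefficients of $P^+$ are $O(R^{-3/2}\min(1,Y/R))$. Hence $\|P^+\|\ll Y^{1/2+\eps}$, and the first bound follows. Finally let $1/Y\le h\le1$. Passing to $P^+(r+h)-P^+(r)$ multiplies the coefficients by $O(\min(hR,1))$, apart from an error $O(1)$ arising from the factor $r^{1/2}$. By \eqref{dual}, this difference has norm $O(h^{1/2}Y^{1/2+\eps})$. Since $hY\ge1$, the second bound follows.
\end{proof}

\subsection{The Hlawka zeta-function}

\begin{corollary}[Local Mellin transforms]\label{mellin}
Fix a smooth function $\chi$ with support in $(-2,2)$. For $Y\ge100$ put
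$$ M_Y(\tau):=\int_\R\chi(v)P(Ye^v)e^{-i\tau v}\,dv. $$
Then for all $T\ge1$,
$$ \int_{|\tau|\ge T-1}|M_Y(\tau)|^2\,d\tau\ll Y^{2+\eps}/T. $$
\end{corollary}

\begin{proof}
Let $g(v):=\chi(v)P(Ye^v)$. Proposition \ref{variance} gives $\int|g|^2\ll Y^{1+\eps}$, so Plancherel's theorem settles the case $T\le2Y$.

Otherwise put $h:=Y/T$. Define $g_h$ like $g$, but with $P(r)$ replaced by the average $h^{-1}\int_0^hP(r+s)\,ds$, whose derivative is $(P(r+h)-P(r))/h$. Proposition \ref{variance} gives
$$ \int|g-g_h|^2\ll hY^{1+\eps},\qquad\int|g_h'|^2\ll h^{-1}Y^{3+\eps}. $$
By Plancherel's theorem, the integral in question is $O(hY^{1+\eps}+T^{-2}h^{-1}Y^{3+\eps})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeta}]
For $\operatorname{Re}s>1$ we have $Z(s)/(2s)=\int_0^\infty(N(r)-1)r^{-2s-1}\,dr$. Choose a smooth partition of unity $1=\chi_0(r)+\sum_Y\chi(\log(r/Y))$, where $Y\ge128$ runs over powers of two. Then $Z(s)/(2s)$ equals
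$$ \int_0^\infty\big(\chi_0(r)(N(r)-1)+(1-\chi_0(r))(|\Omega|r^2-1)\big)\frac{dr}{r^{2s+1}}+\sum_YY^{-2s}\int_\R\chi(v)P(Ye^v)e^{-2sv}\,dv. $$
One integration by parts continues the first term meromorphically and shows that it is $O(1/|s|)$ on $\operatorname{Re}s=1/2$.

By Lemma \ref{pointwise}, the series converges for $\operatorname{Re}s>1/3$, and on $\operatorname{Re}s=1/2$ the terms with $Y>T^4$ total $O(1/T)$. Apply Corollary \ref{mellin}, with cutoff $\chi(v)e^{-v}$, to each of the $O(\log 2T)$ other terms. We conclude that $\int_T^{2T}|Z(s)/s|^2\,d\tau\ll T^{-1+\eps}$, where $s=\frac12+i\tau$.
\end{proof}

\section{Exponential sums over thin annuli}

We need the following case of a derivative test of Heath-Brown.

\begin{lemma}[Tenth derivative test]\label{tenth}
Let $S\ge2$ and $S^7\le X\le S^9$. Suppose that $f$ is real and smooth on an interval $I$ of length $O(S)$, and that $|f^{(10)}|\asymp XS^{-10}$ on $I$. Then
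$$ \sum_{s\in I\cap\Z}e(f(s))\ll S^{1-1/90+\eps}. $$
\end{lemma}

\begin{proof}
Put $\nu:=XS^{-10}\in[S^{-3},S^{-1}]$. By \cite[Theorem 1]{hb17} with $k=10$, the sum is $O(S^{1+\eps}(\nu^{1/90}+S^{-1/90}+S^{-2/90}\nu^{-2/900}))$.
\end{proof}

An annulus of radius $R$ and width about one contains arithmetic progressions of length almost $R^{1/4}$ in nearly tangential directions. We locate them by a Farey dissection of the tangent direction, as in the work of Iwaniec and Mozzochi \cite{im} and Huxley \cite{huxley}.

\begin{proposition}[Cancellation in thin annuli]\label{annulus}
Let $b$ be a weight. Let $G$ be smooth and supported in a fixed compact interval $J\subset(0,\infty)$, with $|G|,|G'|\ll1$. Suppose that
$$ R^{-1/400}\le V\le R^{1/400},\qquad R^{19/10}\le X\le R^{21/10}. $$
Writing $p=p(k,k'):=(H(k)-H(k'))/V$, one has
$$ \sum_{k'\in\Lambda_R}\Big|\sum_{k\in\Z^2}b(k/R)\,G(p)\,e(X\sqrt p)\Big|\ll VR^{3-1/400}. $$
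\end{proposition}

\begin{proof}
Set $W:=R^{6/25}$ and $\lambda_0:=W^{-1}R^{-1/400}$. For later use, note that
\begin{equation}\label{room}
R\lambda_0^2/W^2=R^{7/200}.
\end{equation}

\emph{Step 1: dissection.} Order the primitive vectors $w\in\Z^2$ with $|w|\le W$ by argument. Consecutive vectors $w,w'$ form a basis of $\Z^2$ and satisfy $|w+w'|>W$. So the angle between $w$ and $w+w'$ is $O(1/(|w|W))$. Cut the circle of directions at the mediants $w+w'$, obtaining one half-open arc for each $w$.

Let $\mathcal C_w$ be the set of $y\ne0$ such that $\nabla H(y)$, rotated by a right angle, points into the arc of $w$. These sets are convex sectors that partition $\R^2\setminus\{0\}$. Put $\ell_w(y):=w\cdot\nabla H(y)$. In $\mathcal C_w$ the function $\ell_w$ vanishes on a single ray, and at angle $\gamma$ from this ray we have
\begin{equation}\label{angle}
|\ell_w(y)|\asymp|w|\gamma\ll1/W.
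\end{equation}

\emph{Step 2: exceptional points.} By \eqref{angle}, the number of $k\in\Lambda_R$ that lie in some $\mathcal C_w$ and have $|\ell_w(k)|\le\lambda_0$ is
$$ \ll\sum_{w}\Big(\frac{R^2\lambda_0}{|w|}+R\Big)\ll R^2\lambda_0W+RW^2\ll R^{2-1/400}. $$
By \eqref{shell}, for each such $k$ there are $O(VR)$ points $k'$ with $p\in J$. These terms therefore contribute $O(VR^{3-1/400})$.

Now fix $k'$. The other relevant points $k$ lie in the regions
$$ \mathcal R:=\{y\in\mathcal C_w:\ \lambda<\pm\ell_w(y)\le2\lambda,\ p(y,k')\in J\}, $$
indexed by $w$, a sign, and $\lambda=2^j\lambda_0\ll1/W$ with $j\ge0$. On $\mathcal R$ we have $|y|\asymp R$. Fix one region and put $S:=V/\lambda$. Then
\begin{equation}\label{length}
R^{19/80}\ll S\le R^{49/200},\qquad\text{and hence}\qquad S^7\le X\le S^9.
\end{equation}

\emph{Step 3: counting lines.} Every lattice point lies on a line $\det(w,y)=m$ with $m\in\Z$. Write $y\in\mathcal R$ as $\rho z$, where $H(z)=1$ and $\rho=H(k')+O(V)$. By \eqref{angle}, $z$ lies on an arc of the curve $H=1$ of length $O(\lambda/|w|)$. The unit tangent $\mathbf t$ to this arc is orthogonal to $\nabla H(z)$, so $|\det(w,\mathbf t)|\ll\lambda$. Thus $\det(w,z)$ varies by $O(\lambda^2/|w|)$. The number of our lines that meet $\mathcal R$ is therefore
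\begin{equation}\label{lines}
\ll1+V|w|+R\lambda^2/|w|\ll R\lambda^2/|w|,
\end{equation}
where the last step uses \eqref{room}.

\emph{Step 4: summing along a line.} The lattice points of such a line are $k_0+sw$ with $s\in\Z$. For real $s$ write $p(s):=p(k_0+sw,k')$. This is a convex function, with derivative $p'(s)=\ell_w(k_0+sw)/V$. Hence the first two conditions defining $\mathcal R$ restrict $s$ to an interval, on which $p$ is monotone and $|p'|\asymp1/S$. The third condition selects a subinterval $I$ of length $O(S)$.

On $I$, for $2\le j\le10$, homogeneity gives $p^{(j)}\ll W^jR^{1-j}/V$. Since $SW\le R$, it follows from \eqref{room} that
$$ S^jp^{(j)}\ll\frac{S^2W^2}{RV}=\frac{VW^2}{R\lambda^2}\le R^{1/400-7/200}=o(1). $$
Let $f(s):=X\sqrt{p(s)}$. In the chain rule expansion of $f^{(10)}$, the term containing $(p')^{10}$ therefore dominates all the others. So $|f^{(10)}|\asymp XS^{-10}$ on $I$.

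The amplitude $b((k_0+sw)/R)G(p(s))$ is bounded and has total variation $O(1)$ on $I$. By Lemma \ref{tenth}, \eqref{length} and partial summation, the line contributes
$$ \ll S^{1-1/90+\eps}\ll SR^{-1/400}, $$
because $19/7200>1/400$.

By \eqref{lines}, the region $\mathcal R$ contributes $O(VR^{1-1/400}\lambda/|w|)$. The sum of $\lambda/|w|$ over dyadic $\lambda\ll1/W$ and $0<|w|\le W$ is $O(1)$. Summing over the $O(R^2)$ points $k'$ completes the proof.
\end{proof}

\section{Bilinear estimates}

\begin{definition}[Bilinear sum]\label{bilinear}
For $t,D,R\ge1$, a weight $b$, and coefficients with $|\alpha_d|\le1$, put
$$ \B:=\sum_{d\sim D}\alpha_d\sum_{k\in\Z^2}b(k/R)\,e\big(tH(k)/d\big). $$
\end{definition}

The bound needed for Theorem \ref{main} is
\begin{equation}\label{target}
\B\ll t^{1/4-\delta+\eps}D^{1/2}R^{3/2}\qquad(1\le R\le t^{1/4+\delta}).
\end{equation}

\subsection{A fourth moment estimate}

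Away from $D=t^{1/2}$, a fourth moment argument of the kind used in \cite{rs} suffices.

\begin{proposition}[Intermediate range]\label{fourth}
The bound \eqref{target} holds if $t^{3/10}\le D\le t^{1/2-2\delta}$.
\end{proposition}

\begin{proof}
Let $\Phi(v):=\sum_{d\sim D}\alpha_de(v/d)$. For $0\le j\ll tR/D$ let $I_j:=[jD,(j+1)D)$, and let $m_j$ be the number of $k\in\Lambda_R$ with $tH(k)\in I_j$. Since $RD\le t$, Proposition \ref{pairs} gives
$$ \sum_jm_j^{4/3}\le\sum_jm_j^2\ll R^{2+\eps}. $$
Next, $\sup_{I_j}|\Phi|^4\ll D^{-1}\int_{I_j}(|\Phi|^4+|D\Phi'|^4)$, and $D\Phi'$ is a sum of the same shape as $\Phi$ with bounded coefficients. Inserting a Fej\'er kernel and applying Lemma \ref{rs} with $\rho=D/(tR)$, we get
$$ \sum_j\sup_{I_j}|\Phi|^4\ll t^\eps\frac{tR}{D}\Big(D^2+\frac{D^5}{tR}\Big)=t^\eps(tRD+D^4). $$
H\"older's inequality now gives $\B\ll t^\eps R^{3/2}((tRD)^{1/4}+D)$. The first term satisfies \eqref{target} because $Rt^{4\delta}\le t^{3/10}\le D$. The second does so because $D\le t^{1/2-2\delta}$.
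\end{proof}

\subsection{The critical range}

For the rest of this section assume that $t^{1/2-2\delta}\le D\le t^{1/2+2\delta}$, and set
$$ U:=Dt^{-1/2+2\delta},\qquad L:=tU/D^2=t^{1/2+2\delta}/D. $$
Both quantities lie in $[1,t^{4\delta}]$, and \eqref{target} takes the form
\begin{equation}\label{target2}
|\B|^2\ll t^\eps D^2R^3/U.
\end{equation}
We localise $H(k)$ before applying the Cauchy--Schwarz inequality, following Heath-Brown \cite{hb83}.

\begin{proposition}[High frequencies]\label{high}
The bound \eqref{target2} holds if $U\le R\le t^{1/4+\delta}$.
\end{proposition}

\begin{proof}
Fix a smooth $\psi\ge0$ supported in $[0,1]$ with integral one, and put $\Psi(z):=\int\psi(y+z)\psi(y)\,dy$. Fix also a smooth $\kappa\ge1_{[1,2]}$ supported in $[1/2,3]$. Insert into $\B$ the identity
$$ 1=\frac1U\int\psi\Big(\frac{H(k)-y}U\Big)\,dy, $$
in which $y$ may be restricted to an interval of length $O(R)$. The Cauchy--Schwarz inequality in $d$ and $y$ gives $|\B|^2\ll(DR/U)\mathcal M$, where
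$$ \mathcal M:=\sum_{k,k'}b(k/R)\overline{b(k'/R)}\,\Psi(u/U)\sum_d\kappa(d/D)e(tu/d),\qquad u:=H(k)-H(k'). $$
It suffices to prove that $\mathcal M\ll t^\eps DR^2$.

By Poisson summation, the sum over $d$ equals $\sum_{l\in\Z}K_l(u)$, where
$$ K_l(u):=\int\kappa(z/D)\,e(tu/z+lz)\,dz. $$
Integration by parts gives $K_0(u)\ll D(1+t|u|/D)^{-2}$. Since $RD\le t$, Proposition \ref{pairs} shows that $O(2^jR^{2+\eps})$ pairs have $|u|\le2^jD/t$, for each $j\ge0$. So $l=0$ contributes $O(DR^{2+\eps})$.

Interchanging $k$ and $k'$ shows that the contributions of $l$ and $-l$ are complex conjugates. Let $l\ge1$, and put $V_l:=lD^2/t$ and $p:=u/V_l$. After the substitution $z=Dy$, the phase of $K_l(u)$ is $lD(p/y+y)$. We use stationary phase if $1/16\le p\le16$, and integration by parts otherwise. This gives, uniformly in $u$,
$$ K_l(u)=(D/l)^{1/2}G_0(p)\,e(2lD\sqrt p)+O(D^{-1/2}l^{-3/2}), $$
where $G_0(p):=2^{-1/2}e(1/8)p^{1/4}\kappa(\sqrt p)$ for $1/4\le p\le9$, and the main term is zero for other $p$. There are $O(UR^3)$ pairs with $|u|\le U$. So the error terms contribute $O(UR^3D^{-1/2})=O(DR^2)$.

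The main terms contribute only if $V_l\le4U$, that is, $l\le4L$. It remains to bound $\sum_{l\le4L}(D/l)^{1/2}|\mathcal K_l|$, where
$$ \mathcal K_l:=\sum_{k,k'}b(k/R)\overline{b(k'/R)}\,G_l(p)\,e(2lD\sqrt p),\qquad G_l(p):=G_0(p)\Psi(pV_l/U). $$
Note that $|G_l|,|G_l'|\ll1$, and that
\begin{equation}\label{trivial}
\sum_{l\le4L}(D/l)^{1/2}V_lR^3\ll(DL)^{1/2}UR^3=DR^2\cdot Rt^{-1/4+3\delta}.
\end{equation}

\textbf{Case 1:} $R\le t^{1/4-3\delta}$. Proposition \ref{pairs} gives $\mathcal K_l\ll R^{2+\eps}+V_lR^3$. The first term contributes $O((DL)^{1/2}R^{2+\eps})=O(DR^{2+\eps})$. The second contributes $O(DR^2)$ by \eqref{trivial}.

\textbf{Case 2:} $t^{1/4-3\delta}<R\le t^{1/4+\delta}$. Our choice of $\delta$ satisfies
$$ 4\delta<\frac1{400}\Big(\frac14-3\delta\Big), $$
so $4t^{4\delta}\le R^{1/400}$. We also have
$$ t^{-4\delta}\le V_l\le4t^{4\delta},\qquad t^{1/2-2\delta}\le2lD\le8t^{1/2+2\delta}. $$
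Hence Proposition \ref{annulus} applies with $V=V_l$ and $X=2lD$, and gives $\mathcal K_l\ll t^{-4\delta}V_lR^3$. By \eqref{trivial}, the total is $O(DR^2\cdot Rt^{-1/4-\delta})=O(DR^2)$.
\end{proof}

For $R<U$ we must use the nature of the coefficients. A standard estimate of Vinogradov type is enough.

\begin{lemma}[Low frequencies]\label{low}
Suppose that $\alpha_d=\mu(d)(D/d)^{1/2}$ for all $d$, or that $\alpha_d=(D/d)^{1/2}$ for all $d$. Then \eqref{target2} holds for $1\le R<U$.
\end{lemma}

\begin{proof}
For $k\in\Lambda_R$ put $v:=tH(k)$ and $T:=v/D$, so that $D^{9/10}\le T\le D^{11/10}$. We claim that for every interval $I\subset(D,2D]$,
\begin{equation}\label{mobius}
\Big|\sum_{d\in I}e(v/d)\Big|+\Big|\sum_{d\in I}\mu(d)e(v/d)\Big|\ll D^{14/15+\eps}.
\end{equation}
Partial summation then gives $|\B|^2\ll R^4D^{28/15+\eps}$. This suffices, because $RU\le t^{8\delta}\le D^{2/15}$.

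By the second derivative test, the sum of $e(T'K/n)$ over a subinterval of $\{n\asymp K\}$ is $O(|T'|^{1/2}+K|T'|^{-1/2})$. This handles the first sum in \eqref{mobius}. To the second we apply Vaughan's identity for $\mu$ (see \cite[\S13.4]{ik}) with both parameters equal to $D^{1/6}$. It produces $O(\log D)$ sums
$$ \sum_{m\sim M,\ mn\in I}\beta_m\gamma_n\,e(v/(mn)),\qquad\beta_m,\gamma_n\ll D^\eps, $$
in which either $M\ll D^{1/3}$ and $\gamma_n=1$, or (after possibly swapping the variables) $D^{1/6}\ll M\ll D^{1/2}$.

Sums of the first kind are $O(D^\eps(MT^{1/2}+DT^{-1/2}))=O(D^{9/10})$. For the second kind, split the range of $m$ into blocks of length $Q:=D^{2/15}$, and apply the Cauchy--Schwarz inequality in $n$ and the block. For $m\ne m'$ use the second derivative test with $|T'|\asymp T|m-m'|/M$. The square of the sum is then
$$ \ll D^\eps\big(D^2/Q+D(TQM)^{1/2}+D^2(M/T)^{1/2}\big)\ll D^{28/15+\eps}. $$
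This proves \eqref{mobius}.
\end{proof}

\section{Primitive lattice points}

M\"obius inversion gives $N^*(t)=\sum_d\mu(d)(N(t/d)-1)$. Consequently
\begin{equation}\label{decomp}
P^*(t)=\sum_{D=1/2,1,2,4,\dots}\Sigma_D(t),\qquad\Sigma_D(t):=\sum_{d\sim D}\mu(d)\big(P(t/d)-1\big).
\end{equation}
The series converges absolutely, since $P(r)-1=-|\Omega|r^2$ for small $r$. We treat small $D$ by exponential sums and large $D$ by RH. This division goes back to the work of Montgomery and Vaughan on squarefree numbers \cite{mv}, and was used for the present problem in \cite{hn}.

\begin{proposition}[Small divisors]\label{short}
If $D\le t^{1/2+2\delta}$, then unconditionally $\Sigma_D(t)\ll t^{3/4-\delta+\eps}$.
\end{proposition}

\begin{proof}
If $D\le t^{3/10}$, Lemma \ref{pointwise} gives $\Sigma_D(t)\ll t^{7/11}D^{4/11}\le t^{41/55}$, and $41/55<3/4-\delta$.

Otherwise apply \eqref{sandwich} with $h:=t^{-1/4-\delta+\eps}$. We obtain
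$$ |\Sigma_D(t)|\le\Big|\sum_{d\sim D}\mu(d)P_h^+(t/d)\Big|+\sum_\pm\Big|\sum_{d\sim D}P_h^\pm(t/d)\Big|+O(D+ht). $$
The error term is acceptable. Make a smooth dyadic partition of the sums over $k$ that define $P_h^\pm$. For any fixed $A$, the piece with $|k|\asymp R$ contributes at most
$$ (t/D)^{1/2}R^{-3/2}(1+hR)^{-A}|\B|. $$
Here $\B$ is as in Definition \ref{bilinear}, with $\alpha_d$ as in Lemma \ref{low}, and the factor $e(\pm hH(k))$ has been absorbed into the weight.

Taking $A$ large makes the pieces with $R>t^{1/4+\delta}$ negligible. For the other pieces, \eqref{target} holds by Proposition \ref{fourth}, Proposition \ref{high} or Lemma \ref{low}. Each of them therefore contributes $O(t^{3/4-\delta+\eps})$.
\end{proof}

\begin{proposition}[Large divisors]\label{long}
Assume RH, and let $\eta=\pm t^{-2}$. Then
$$ \frac1\eta\int_0^\eta\Sigma_D(te^v)\,dv\ll\begin{cases}t^{1+\eps}D^{-1/2},&1\le D\le t/100,\\ t^2D^{-3/2+\eps},&D>t/100.\end{cases} $$
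\end{proposition}

\begin{proof}
By \cite[\S14.2]{titchmarsh} and Perron's formula, RH implies
\begin{equation}\label{rh}
\sum_{d\le y}\mu(d)d^{-i\tau}\ll y^{1/2+\eps}(1+|\tau|)^\eps.
\end{equation}
Put $Y:=t/D$. The function $N(r)-1$ is non-decreasing and is $O(r^2)$ for all $r>0$. Hence $P(r)-1$ has size and total variation $O(Y^2)$ on $(0,2Y]$. The second bound now follows from \eqref{rh} by partial summation.

For $Y\ge100$, choose $\chi$ in Corollary \ref{mellin} to equal one on $[-1,1]$. Fourier inversion gives
$$ \frac1\eta\int_0^\eta\sum_{d\sim D}\mu(d)P(te^v/d)\,dv=\frac1{2\pi}\int_\R M_Y(\tau)\,\frac{e^{i\eta\tau}-1}{i\eta\tau}\sum_{d\sim D}\mu(d)(D/d)^{i\tau}\,d\tau. $$
Split the integral according to $T\le1+|\tau|<2T$ with $T$ dyadic. By \eqref{rh}, Corollary \ref{mellin} and the Cauchy--Schwarz inequality, it is
$$ \ll D^{1/2+\eps}Y^{1+\eps}\sum_TT^\eps\min(1,t^2/T)\ll t^{1+\eps}D^{-1/2}. $$
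Finally, the term $-1$ in $\Sigma_D$ contributes $O(D^{1/2+\eps})$, which is also acceptable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t=\sqrt x$ and $\eta=\pm t^{-2}$. Average \eqref{decomp}, using Proposition \ref{short} for $D\le\frac12t^{1/2+2\delta}$ and Proposition \ref{long} for larger $D$. This gives
$$ \frac1\eta\int_0^\eta P^*(te^v)\,dv\ll t^{3/4-\delta+\eps}. $$
Since $N^*$ is non-decreasing, $N^*(t)$ lies between its averages for the two signs of $\eta$. Averaging changes the main term $6\pi^{-2}|\Omega|t^2$ by $O(1)$. Therefore
$$ P^*(t)\ll t^{3/4-\delta+\eps}\le x^{3/8-1/13000+\eps}. \qedhere $$
\end{proof}

\end{document}
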